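\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\wfc}{weakly $4$-connected}

\begin{document}

\title{A Chain Theorem for Internally $4$-connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $3$-connected matroid is \ifc\ if each of its $3$-separations has a side with exactly three elements. Chun, Mayhew, and Oxley proved that an \ifc\ binary matroid has an \ifc\ proper minor that is at most six elements smaller. The corresponding results for arbitrary matroids all use weaker forms of $4$-connectivity. In this paper, we prove that every non-empty \ifc\ matroid, representable or not, has an \ifc\ proper minor that is at most $600$ elements smaller. The proof starts from a \wfc\ minor supplied by a theorem of Geelen and Zhou and eliminates its $4$-element $3$-separating sets. The only obstruction to eliminating such a set quickly is a long quartic ladder, and such a ladder can be shortened instead.
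\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Tutte's Wheels-and-Whirls Theorem \cite{tutte} says that a non-empty $3$-connected matroid other than a wheel or a whirl has an element whose deletion or contraction is $3$-connected. Seymour's Splitter Theorem \cite{seymour} adds that a prescribed $3$-connected minor can be kept. A result of the first kind, which supplies an equally well connected proper minor at bounded distance, is called a {\it chain theorem}. This paper proves a chain theorem for the class of all \ifc\ matroids.

Our notation and terminology are those of Oxley \cite{oxley}. A $3$-connected matroid is {\it \ifc} if every $3$-separation has a side with exactly three elements. It is {\it \wfc} if every $3$-separation has a side with at most four elements.

We first recall what is known. Rajan \cite{rajan} showed that there is no chain theorem for $4$-connected matroids in Tutte's sense, so some $3$-separations must be allowed. Internal $4$-connectivity allows only those that come from triangles and triads, and it is the form of $4$-connectivity that arises in decomposition results such as \cite{seymour}. For binary matroids, Chun, Mayhew, and Oxley \cite{cmochain} proved the following.

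\begin{theorem}
\label{binary}
An \ifc\ binary matroid with at least seven elements has an \ifc\ proper minor that is at most six elements smaller.
\end{theorem}

In fact, three elements suffice apart from the quartic ladders, one $16$-element matroid, and their duals. The same authors went on to prove a splitter theorem for \ifc\ binary matroids in a series of papers ending with \cite{cmoIX}. The sixth paper of that series, by Chun and Oxley \cite{coVI}, studies sequences of deletions in which each deletion repairs one fan and creates the next. When a minor has to be kept, such a sequence may be unavoidably long, as Johnson and Thomas \cite{jt} had shown for graphs. All of this matroid work depends heavily on binary representability.

For arbitrary matroids, chain theorems have been obtained by enlarging the class. Geelen and Whittle \cite{gw} treated sequentially $4$-connected matroids, Hall \cite{hall} allowed $3$-separations having a side with at most five elements, and Oxley, Semple, and Whittle \cite{osw} imposed both conditions at once. The closest result to ours is due to Geelen and Zhou \cite[Theorem~1.1]{gz}.

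\begin{theorem}
\label{gz}
Let $M$ be a \wfc\ matroid with $|E(M)|\ge 7$. Then
\begin{itemize}
\item[(i)] $M\ba e$ or $M/e$ is \wfc\ for some element $e$; or
\item[(ii)] $M$ has a $4$-element $3$-separating set containing elements $c$ and $d$ such that $M\ba d/c$ is \wfc; or
\item[(iii)] $M$ or $M^*$ is isomorphic to the cycle matroid of a ladder; or
\item[(iv)] $M$ is a certain type of $12$-element matroid, called a trident.
\end{itemize}
\end{theorem}

None of these results returns an \ifc\ minor, even when $M$ is \ifc. Recently, building on \cite{bjosw}, Brettell, Carmesin, Huynh, Kroeker, Lehner, and Whittle \cite{bchklw} showed that a $4$-tangle of sufficiently large breadth in any matroid is determined by an \ifc\ minor whose $4$-tangle also has large breadth. That result concerns the breadth that survives rather than the number of elements removed. As far as we know, no bound on the latter number was available for non-binary \ifc\ matroids. Our main result provides one.

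\begin{theorem}
\label{main}
Every non-empty \ifc\ matroid $M$ has an \ifc\ minor $M'$ such that
$$1\le |E(M)|-|E(M')|\le 600.$$
\end{theorem}

Applying the theorem to a smallest counterexample gives the following finiteness test.

\begin{corollary}
\label{gap}
Let $\mathcal{M}$ be a minor-closed class of matroids and $n$ be a non-negative integer. If $\mathcal{M}$ has no \ifc\ member $M$ with $n<|E(M)|\le n+600$, then every \ifc\ member of $\mathcal{M}$ has at most $n$ elements.
\end{corollary}

The number $600$ comes from crude counting, and we have not determined the best constant. We know of no matroid that needs more than the six removals that suffice in the binary case. Theorem~\ref{main} does not keep a prescribed minor. By the examples in \cite{jt}, no theorem with a uniform bound can do so.

\section{Preliminaries}
\label{prelim}

Let $M$ be a matroid on $E$. For $A\subseteq E$, put
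$$\lambda_M(A)=r(A)+r(E-A)-r(M)=r(A)+r^*(A)-|A|.$$
This function is symmetric, submodular, and invariant under duality, and it does not increase when we pass to a minor. The set $A$ is {\it $3$-separating} if $\lambda(A)\le 2$. For disjoint sets $A$ and $B$, let $\sqcap(A,B)=r(A)+r(B)-r(A\cup B)$, and let $\sqcap^*(A,B)$ be the same quantity in $M^*$. Then
$$\lambda(A\cup B)=\lambda(A)+\lambda(B)-\sqcap(A,B)-\sqcap^*(A,B).$$
We use the following standard facts \cite[Section 8.2]{oxley} without comment. Let $z\notin A$.
\begin{itemize}
\item The difference $\lambda(A\cup z)-\lambda(A)$ is $1$, $0$, or $-1$ according as $z$ is in neither, exactly one, or both of $\cl(A)$ and $\cl^*(A)$.
\item We have $\lambda_{M/z}(A)=\lambda_M(A)-1$ if $z$ is a non-loop in $\cl(A)$, and $\lambda_{M/z}(A)=\lambda_M(A)$ otherwise. The dual statement holds for $M\ba z$.
\item If $A$, $B$, and $\{z\}$ are pairwise disjoint, then $z\notin\cl(A)\cap\cl^*(B)$. Equivalently, a circuit and a cocircuit cannot share exactly one element. We call this {\it orthogonality}. If the three sets partition $E$, then $z\in\cl(A)\cup\cl^*(B)$.
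\end{itemize}

\begin{lemma}
\label{same}
Let $N$ be a minor of $M$, and let $Y\subseteq E(N)$. If $\lambda_N(Y)=\lambda_M(Y)$, then $N|Y=M|Y$ and $N^*|Y=M^*|Y$.
\end{lemma}

\begin{proof}
Neither $r(Y)$ nor $r^*(Y)$ can increase in a minor, so both are unchanged. Write $N=M/I\ba J$. For $A\subseteq Y$, we have $r_N(A)=r_M(A)-\sqcap_M(A,I)$ and $\sqcap_M(A,I)\le\sqcap_M(Y,I)=0$. Thus $N|Y=M|Y$. The second equation is the dual of the first.
\end{proof}

Call a set $F$ a {\it violator} of $M$ if $\lambda(F)\le 2$ and both $F$ and $E-F$ have at least $2^{\lambda(F)}$ elements. Thus $M$ is \ifc\ if and only if it has no violator. It is \wfc\ if and only if, for every violator $F$, we have $\lambda(F)=2$ and one of $F$ and $E-F$ has exactly four elements.

Now let $K$ be a \wfc\ matroid with at least twelve elements. If $\lambda(A)\le 2$ and $|E(K)-A|\ge 5$, then $|A|\le 4$. If, in addition, $\lambda(A)\le 1$, then $|A|=\lambda(A)$. A {\it defect} of $K$ is a $4$-element $3$-separating set, so $K$ is \ifc\ exactly when it has no defect. A set is {\it solid} if it is a triangle, a triad, or a defect, that is, if it is $3$-separating and has three or four elements.

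A {\it fan} $(g,a,b,c)$ is a defect in which $\{g,a,b\}$ is a triangle and $\{a,b,c\}$ is a triad. A fan has rank three and corank three, so it contains just one circuit and just one cocircuit.

\begin{lemma}
\label{solid}
Let $S$ and $S'$ be solid sets of $K$.
\begin{itemize}
\item[(i)] If $|S\cap S'|\ge 2$, then $S\cup S'$ is solid. In particular, if a triangle meets a triad, then their union is a defect.
\item[(ii)] If $S\cap S'=\{z\}$, then $z$ is in $\cl(S-z)\cap\cl(S'-z)$ or in $\cl^*(S-z)\cap\cl^*(S'-z)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $\lambda(S\cap S')\ge 2$, so $\lambda(S\cup S')\le 2$. As $|S\cup S'|\le 6$, this set is solid. A triangle and a triad that meet share at least two elements, and they are distinct since $K$ is $3$-connected. In (ii), $\lambda(S-z)\ge\lambda(S)$, so $z$ is in $\cl(S-z)$ or $\cl^*(S-z)$. The same holds for $S'$, and (ii) follows by orthogonality.
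\end{proof}

Let $X$ be a defect of $K$. A {\it reduction of $K$ at $X$} is a proper minor $K'$ such that $E(K)-E(K')\subseteq X$ and $\lambda_{K'}(E(K)-X)=2$. A reduction removes one or two elements. It is {\it clean} if it is \wfc\ and each of its defects is a defect of $K$.

\begin{lemma}
\label{red}
Suppose $|E(K)|\ge 40$. Let $K'$ be a reduction of $K$ at $X$, let $X'=X\cap E(K')$, and let $A\subseteq E(K)-X$.
\begin{itemize}
\item[(i)] The rank, corank, and connectivity of $A$ are the same in $K'$ as in $K$, and $A$ is a circuit or cocircuit of $K'$ exactly when it is one of $K$. Also $\sqcap_{K'}(A,X')=\sqcap_K(A,X)$ and $\sqcap^*_{K'}(A,X')=\sqcap^*_K(A,X)$.
\item[(ii)] If $1\le|A|\le 20$, then $\lambda_{K'}(A\cup X')=\lambda_K(A\cup X)\ge 3$. In particular, if $A$ is solid, then $\sqcap_K(A,X)+\sqcap^*_K(A,X)\le 1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{same}, $K'\ba X'=K\ba X$ and $K'/X'=K/X$. Since $\sqcap_K(A,X)=r_{K\ba X}(A)-r_{K/X}(A)$, part (i) follows using duality. Part (ii) holds because $A\cup X$ and its complement each have at least five elements.
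\end{proof}

\section{Outline of the proof}
\label{outline}

Let $M$ be a large \ifc\ matroid. By Theorem~\ref{gz} and duality, we may assume that $M\ba e$ is \wfc\ for some element $e$. We try to eliminate the defects of $M\ba e$ without creating new ones. There are two difficulties. Repairing one defect may create another, and the number of defects is not bounded.

Section~\ref{defects} treats a single defect. We try to reduce it to a triangle, a triad, or a pair. One of these reductions is clean unless the last creates exactly one new defect. That defect is a fan, and it lies in a configuration that we call a lock. In Section~\ref{stuck}, we follow this fan from one reduction to the next. Either it soon disappears, or it is travelling along a quartic ladder or the dual of one.

In Section~\ref{ladders}, we show that four elements can be removed from a long quartic ladder without creating a defect. The idea of following a moving fan comes from \cite{jt} and \cite{coVI}, and the four-element move is the ladder compression used for binary matroids in \cite{cmoVIII}. Our arguments use no representation and no result from those papers.

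Section~\ref{restore} deals with the number of defects. After eliminating one defect, we put $e$ back. Either the resulting matroid is \ifc, or some set of at most four elements meets all of the remaining defects. Five rounds of repairs then suffice, and Section~\ref{pomt} counts the elements that they remove.

\section{Some results for defects}
\label{defects}

Throughout this section and the next two, $K$ is a \wfc\ matroid with at least $40$ elements. A defect $X$ has $r(X)+r^*(X)=6$, so it has rank two, or has corank two, or has rank and corank three.

\begin{lemma}
\label{line}
If $X$ is a defect of rank two and $z\in X$, then $K\ba z$ is a clean reduction of $K$ at $X$.
\end{lemma}

\begin{proof}
Any two elements of $X-z$ span $z$, so $K\ba z$ is a reduction. Let $F$ be a violator of $K\ba z$ with complement $G$. We may assume that $|G\cap X|\ge 2$. Then $z\in\cl(G)$, so $\lambda_K(F)=\lambda_{K\ba z}(F)$ and $F$ is a violator of $K$. Hence $\lambda_{K\ba z}(F)=2$ and $|G\cup z|\ge 5$, so $F$ is a defect of $K$.
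\end{proof}

\begin{lemma}
\label{triangle}
Let $X$ be a defect of rank three. Then $X$ has an element $c$ such that $K/c$ is a reduction at $X$ in which $\Delta=X-c$ is a triangle. When $X$ is a fan, $c$ is its last element. Every violator of $K/c$ has connectivity two, and it or its complement is either
\begin{itemize}
\item[(i)] a defect of $K$ that avoids $X$; or
\item[(ii)] a set $S\cup o$, where $S$ is a solid set of $K$ avoiding $X$, and $o\in\Delta\cap\cl_{K/c}(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $X$ contains a unique circuit $C$ and a unique cocircuit $D$. If $C=X$, take any $c$ in $D$. If $C$ is a triangle, let $c$ be the element of $X-C$. In that case too $c\in D$, since no triangle of $K$ is a triad. Thus $c\notin\cl(E(K)-X)$, so $K/c$ is a reduction, and $\Delta$ is a triangle of it.

We now work in $K/c$. Let $F$ be a violator with complement $G$, where $|G\cap\Delta|\ge 2$, and let $A=F-\Delta$. As $\Delta\subseteq\cl(G)$, we have $\lambda_K(A)=\lambda(A)\le\lambda(F)$. If $G\subseteq\Delta$, then $\lambda(G)\ge\lambda(\Delta)=2$ while $|G|\le 3$; a contradiction. Hence $|G\cup X|\ge 5$, so $|A|\le 4$. If $F=A$, then $F$ is a violator of $K$, and (i) holds.

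Otherwise $F=A\cup o$ for some $o$ in $\Delta$. By orthogonality, $o\notin\cl^*(A)$. Thus $\lambda(F)=\lambda(A)$ if $o\in\cl(A)$, and $\lambda(F)=\lambda(A)+1$ if not. If $|A|\ge 3$, then $A$ is solid and (ii) holds. If $|A|\le 2$, then $\lambda(A)=|A|$, so $F$ can be a violator only if $A$ consists of one element parallel to $o$. Then $\lambda(A\cup\Delta)\le 2$, contradicting Lemma~\ref{red}(ii).
\end{proof}

A {\it lock} in a \wfc\ matroid is a tuple $(p,q,x,y,t;S,S')$, consisting of five distinct elements and two solid sets, such that
\begin{itemize}
\item[(L1)] $\{x,y,p\}$ is a triangle and $\{y,p,t\}$ is a triad;
\item[(L2)] $S$ meets $\{p,q,x,y,t\}$ only in $t$, and $S'$ meets it only in $x$, where $t\in S$ and $x\in S'$; and
\item[(L3)] there are a circuit $C$ and a cocircuit $D$ with $\{p,q,t\}\subseteq C\subseteq S\cup\{p,q\}$ and $\{p,q,x\}\subseteq D\subseteq S'\cup\{p,q\}$.
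\end{itemize}
The {\it fan of the lock} is $\{x,y,p,t\}$. Observe that $(p,q,t,y,x;S',S)$ is a lock in the dual matroid. The next lemma is the key step of the paper.

\begin{lemma}
\label{pair}
In the setting of Lemma~\ref{triangle}, let $\Delta=\{o,p,q\}$. Suppose $S$ and $S'$ are solid sets of $K$ avoiding $X$ such that $o\in\cl_{K/c}(S)$ and $\sqcap^*_K(S',X)>0$. Then
\begin{itemize}
\item[(i)] $K$ has a cocircuit that contains $\{p,q\}$ and is contained in $S'\cup\{p,q\}$;
\item[(ii)] $K'=K/c\ba o$ is a \wfc\ reduction at $X$, and at most one defect of $K'$ meets $\{p,q\}$; and
\item[(iii)] if there is such a defect, then, after possibly interchanging $p$ and $q$, it is the fan of a lock $(p,q,x,y,t;S,S')$ in $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{red}, $\sqcap_K(S,X)=1=\sqcap^*_K(S',X)$, and $S\cup S'$ is not solid. Thus $|S\cap S'|\le 1$. If $S\cap S'=\{z\}$, then, by Lemma~\ref{solid}(ii), $z\in\cl(S-z)$ or $z\in\cl^*(S'-z)$. Hence, in every case, there are disjoint sets $S_0\subseteq S$ and $S_0'\subseteq S'$ such that, in $K/c$, we have $o\in\cl(S_0)$ and $\sqcap^*(S_0',\Delta)>0$. So $K/c$ has a cocircuit that meets $\Delta$ and is contained in $S_0'\cup\Delta$. This cocircuit avoids $S_0$, so, by orthogonality, it avoids $o$ and contains $\{p,q\}$. It is a cocircuit of $K$, so (i) holds.

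As $o\in\cl_{K/c}(\{p,q\})$, the matroid $K'$ is a reduction. From now on, we work in $K'$, where $\lambda(\{p,q\})=2$.

\begin{sublemma}
\label{CD}
There are a circuit $C$ and a cocircuit $D$ with $\{p,q\}\subseteq C\subseteq S\cup\{p,q\}$ and $\{p,q\}\subseteq D\subseteq S'\cup\{p,q\}$.
\end{sublemma}

Since $o\in\cl_{K/c}(S)$, each of $p$ and $q$ is in the closure of $S$ together with the other. They are not both in $\cl(S)$, as $\sqcap(S,\{p,q\})=1$. Thus $C$ exists. By (i), the dual argument applies to $S'$. Hence \ref{CD} holds.

\begin{sublemma}
\label{viol}
Every violator of $K'$ has connectivity two. It or its complement is either a defect of $K$ avoiding $X$, or the fan of a lock as in (iii).
\end{sublemma}

Let $F$ be a violator with complement $G$. Suppose $\{p,q\}\subseteq G$. Then $G\ne\{p,q\}$ and $\lambda_K(F)=\lambda(F)$. So $F$ is a violator of $K$ whose complement has at least five elements, and $F$ is a defect. By symmetry, we may now assume that each of $F$ and $G$ contains one of $p$ and $q$.

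Suppose that some $H$ in $\{F,G\}$ contains two elements of some $T$ in $\{S,S'\}$. Then $\lambda(H\cap T)\ge 2$, so $\lambda(H\cup T)\le\lambda(H)$. By \ref{CD}, $H\cup T\cup\{p,q\}$ is $3$-separating. Its complement is $3$-separating in $K$ and so has at most four elements. Thus $|E(K')-H|\le 7$. Hence only one of $F$ and $G$ can be such a set $H$. We may therefore choose the labels so that $p\in F$, $q\in G$, and
$$|F\cap S|\le 1,\qquad |F\cap S'|\le 1.$$

Let $G^+=G\cup S\cup S'$. By two applications of submodularity, $\lambda(G^+)\le\lambda(F)$. By \ref{CD}, $p\in\cl(G^+)\cap\cl^*(G^+)$. So $F_0=F-(S\cup S'\cup p)$ satisfies $\lambda(F_0)\le\lambda(F)-1\le 1$. Thus $\lambda(F)\ge 1$ and, as $\lambda(F_0)=\lambda_K(F_0)$, we have $|F_0|\le 1$. If $\lambda(F)=1$, then $F-p\ne\emptyset$ and $\lambda(F\cup q)\le 2$, contradicting Lemma~\ref{red}(ii). Hence $\lambda(F)=2$ and $|F|\ge 4$. It follows that $F=\{p,x,y,t\}$, where $F\cap S=\{t\}$, $F\cap S'=\{x\}$, and $F_0=\{y\}$.

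We have now shown that every violator of $K'$ has connectivity two and has a side of size four, so $K'$ is \wfc. The set $\{x,y,p\}$ is the complement of $G\cup S$, so it is $3$-separating. It meets $C$ only in $p$, so it is not a triad. Hence it is a triangle. Dually, $\{y,p,t\}$ is a triad. By orthogonality, $t\in C$ and $x\in D$. Thus \ref{viol} holds.

It remains to show that at most one defect meets $\{p,q\}$. Suppose that two defects contain $p$. By \ref{viol}, the triangle of the first and the triad of the second both contain $p$, so they share a second element. By Lemma~\ref{solid}(i), the two defects are equal. The same holds for $q$.

Finally, suppose there are locks $(p,q,x,y,t;S,S')$ and $(q,p,\bar x,\bar y,\bar t;S,S')$. Then $y\ne\bar y$, since otherwise the triangle $\{x,y,p\}$ and the triad $\{\bar y,q,\bar t\}$ would share exactly one element. Let $Z=S\cup S'\cup\{p,q\}$. Each of $S\cup\{p,q\}$ and $S'\cup\{p,q\}$ has connectivity three, and their intersection has connectivity at least two. Thus $\lambda(Z)\le 4$. Both $y$ and $\bar y$ lie outside $Z$ and in $\cl(Z)\cap\cl^*(Z)$. So $\lambda(Z\cup\{y,\bar y\})\le 2$. This set has between five and twelve elements; a contradiction.
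\end{proof}

\begin{lemma}
\label{first}
Let $X$ be a defect of $K$, and let $z\in X$. Then either
\begin{itemize}
\item[(i)] $K$ has a clean reduction at $X$ in which no defect contains $z$; or
\item[(ii)] $K$ has a \wfc\ reduction $K'$ at $X$ with a lock $(p,q,x,y,t;S,S')$ such that $X\cap E(K')=\{p,q\}$, and every defect of $K'$ other than the fan of this lock is a defect of $K$ avoiding $X$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{line} and its dual, we may assume that $X$ has rank and corank three. If no violator of type (ii) occurs in Lemma~\ref{triangle}, then (i) holds. The same is true for the dual of that lemma. Otherwise these two lemmas supply, respectively, the sets $S$ and $S'$ required by Lemma~\ref{pair}. That lemma and Lemma~\ref{red}(i) now give (i) or (ii).
\end{proof}

\section{Stuck fans}
\label{stuck}

A fan of $K$ is {\it stuck} if $K$ has no clean reduction at it. In this section, we show that a long succession of stuck fans comes from a quartic ladder.

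\begin{lemma}
\label{step}
Let $F$ be a stuck fan of $K$. Then $F$ meets no other defect. Moreover, after possibly replacing $K$ by $K^*$, the fan can be ordered as $(g,a,b,c)$ so that the following hold.
\begin{itemize}
\item[(i)] The matroid $K/b\ba g$ is a \wfc\ reduction at $F$. It has a lock $(a,c,x,y,t;S,S')$, and each of its defects other than the fan of this lock is a defect of $K$ avoiding $F$.
\item[(ii)] In $K$, the set $\{g,x,y\}$ is a triangle and $\{g,a,y,t\}$ is a cocircuit.
\item[(iii)] In $K$, there are a circuit $C$ and a cocircuit $D$ with $\{a,c,t\}\subseteq C\subseteq S\cup\{a,c\}$ and $\{g,b,x\}\subseteq D\subseteq S'\cup\{g,b\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $F$ as $(g,a,b,c)$. Since $K/c$ is not clean, it has a violator $S\cup o$, as in Lemma~\ref{triangle}(ii), that is not a defect of $K$. Suppose $o=g$. By orthogonality, $c\notin\cl(S\cup g)$, so $g\in\cl_K(S)$ and $S\cup g$ is a defect of $K$; a contradiction. We may thus assume that $o=a$. Then $K$ has a circuit $C$ with $a\in C\subseteq S\cup\{a,c\}$, and $c\in C$ by orthogonality.

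Since $K\ba g$ is not clean, there is a solid set $S'$ avoiding $F$ with $\sqcap^*(S',F)>0$. For any such $S'$, Lemma~\ref{pair}(i) gives a cocircuit $D$ with $\{g,b\}\subseteq D\subseteq S'\cup\{g,b\}$.

Suppose another defect $X$ meets $F$. By Lemma~\ref{solid} and duality, we may assume that $X\cap F=\{z\}$ and $z\in\cl^*(X-z)$. Then $z=c$ by orthogonality. Also $\lambda(X-c)\le\lambda(X)+\lambda(F)-\lambda(F-c)=2$. So we may take $S'=X-c$ in the last paragraph. Then $F\subseteq\cl^*(S'\cup b)$, so $\sqcap^*(S',F)\ge 2$, contradicting Lemma~\ref{red}(ii). This proves the first assertion.

The reduction $K/c\ba a$ is not clean. By Lemma~\ref{pair}, it is \wfc\ and has a lock $(p,q,x,y,t;S,S')$ with $\{p,q\}=\{g,b\}$, and all of its defects other than the fan of this lock avoid $F$. Now $\{b,c\}$ is a series pair of $K\ba a$, and $\{g,a\}$ is a parallel pair of $K/b$. Hence the map that sends $g$ to $a$ and $b$ to $c$, and fixes every other element, is an isomorphism from $K/c\ba a$ to $K/b\ba g$.

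If $p=b$, replace $K$ by $K^*$, replace $(g,a,b,c)$ by $(c,b,a,g)$, and interchange $(S,C)$ with $(S',D)$. This replaces $K/c\ba a$ by the dual of $K/b\ba g$, whose lock begins with the element now called $g$. So we may assume that $p=g$. Then (i) holds.

The set $\{g,x,y\}$ is a triangle of $K/c\ba a$ and does not span $c$ in $K$, so it is a triangle of $K$. As $\{g,y,t\}$ is a triad of $K/c\ba a$, orthogonality with $\{g,a,b\}$ shows that $\{g,a,y,t\}$ is a cocircuit of $K$. Thus (ii) holds. Orthogonality with the two sets in (ii) gives $t\in C$ and $x\in D$, so (iii) holds.
\end{proof}

We call the passage from $K$ to the reduction in Lemma~\ref{step}(i), together with its lock, a {\it step} at $F$. The step is {\it primal} if $K$ was not replaced by $K^*$. Otherwise it is {\it dual}, and we dualize the resulting matroid and lock so as to obtain a minor of $K$.

\begin{lemma}
\label{isolated}
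If the fan of a lock $(p,q,x,y,t;S,S')$ in $K$ is stuck, then $S$ is a triad, $S'$ is a triangle, and neither is contained in a defect. Hence $S$ meets no triangle and $S'$ meets no triad.
\end{lemma}

\begin{proof}
A defect containing $S$ would meet the fan and differ from it, contradicting Lemma~\ref{step}. So $|S|=3$. As $S$ meets the triad $\{y,p,t\}$ in one element, $S$ is a triad. The rest follows by duality and Lemma~\ref{solid}(i).
\end{proof}

\begin{lemma}
\label{two}
Let $(p,q,x,y,t;S,S')$ be a lock in $K$ whose fan $F$ is stuck. Suppose that a primal step at $F$ gives a matroid $K'$, with at least $40$ elements, and a lock $(p',q',x',y',t';R,R')$ whose fan is also stuck. Then
\begin{itemize}
\item[(i)] $K'=K/y\ba x$ and $(p',q',t')=(p,t,q)$;
\item[(ii)] $S'=\{x,y',x'\}$, and $S$ is a triad of $K'$; and
\item[(iii)] $K$ has a cocircuit $D'$ with $\{x,y,x'\}\subseteq D'\subseteq R'\cup\{x,y\}$.
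\end{itemize}
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{step}, $g=x$, $c=t$, and $\{a,b\}=\{y,p\}$. Thus $K$ has a triangle $\{x,x',y'\}$, a cocircuit $Q=\{x,a,y',t'\}$, and a circuit $C'$ with $\{a,t,t'\}\subseteq C'\subseteq R\cup\{a,t\}$. By Lemma~\ref{isolated}, $R$ is a triad of $K'$. It avoids $F$, so it is a triad of $K$.

The triangle $S'$ meets no triad, so $t'\notin S'$. Orthogonality with $Q$ now gives $y'\in S'$. Since $S'$ is in no defect, Lemma~\ref{solid}(i) implies that $S'=\{x,y',x'\}$.

Let $C$ and $D$ be as in (L3), and let $Z=S\cup S'\cup\{p,q,y\}$. As $S\cap S'=\emptyset$, we have $|Z|=9$. Each of the circuits $S'$, $\{x,y,p\}$, and $C$ has an element outside its predecessors in this list, so $r(Z)\le 6$. Dually, $r^*(Z)\le 6$. We show next that

\begin{sublemma}
\label{tq}
$t'=q$.
\end{sublemma}

Suppose first that $t'\notin Z$. As $Q-t'\subseteq Z$, we have $t'\in\cl^*(Z)$. The circuit $C'$ meets the triad $S$ in $t$ and hence in a second element, which lies in $R$. So two elements of the triad $R$ are in $\cl^*(Z)$, and $r^*(Z\cup R)\le 6$. Since $t'\in C'\subseteq Z\cup R$, we also have $r(Z\cup R)\le 5+|R-Z|$. Hence $\lambda(Z\cup R)\le 2$; a contradiction.

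Thus $t'\in Z$, so $t'\in S\cup q$. Suppose $t'\in S$. Then each of the cocircuits $S$, $\{y,p,t\}$, $Q$, and $D$ has an element outside its predecessors. So $r^*(Z)\le 5$ and $\lambda(Z)\le 2$; a contradiction. Hence \ref{tq} holds.

Now $C$ meets $Q=\{x,a,y',q\}$ in $q$ and avoids $S'$. Therefore $a\in C$, so $a=p$ and $b=y$. This proves (i), and (iii) follows from Lemma~\ref{step}(iii). Finally, $S$ avoids $\{x,y\}$, so it is a union of cocircuits of the $3$-connected matroid $K'$. Hence it is a triad of $K'$.
\end{proof}

\begin{lemma}
\label{kind}
Let $K$, $K'$, and $K''$ have at least $40$ elements and have locks with stuck fans $F$, $F'$, and $F''$. Suppose that $K'$ and its lock arise from a step at $F$, and that $K''$ and its lock arise from a step at $F'$. Then the two steps are both primal or both dual.
\end{lemma}

\begin{proof}
By duality, assume that the first is primal and the second is dual. Use the notation of Lemma~\ref{two} for the first, and let the lock of $K''$ be $(p'',q'',x'',y'',t'';T,T')$. By Lemma~\ref{two}(i) and its dual, $x''=q'=t$. By Lemma~\ref{isolated}, $T'$ is a triangle of $K''$. It avoids $F'$, so it is a triangle of $K'$. It meets the triad $S$ of $K'$ in $t$, so $S\cup T'$ is a defect of $K'$. This defect is not $F'$, as $q'\notin F'$. By Lemma~\ref{step}(i), it avoids $F$. But it contains $t$; a contradiction.
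\end{proof}

A {\it ladder segment} of a matroid is a set of $17$ elements $x_0,x_1,\dots,x_8,y_1,\dots,y_8$ such that, in the matroid or in its dual,
\begin{itemize}
\item $\{x_{i-1},y_i,x_i\}$ is a triangle for all $i$ in $\{1,2,\dots,8\}$; and
\item $\{y_{i-1},x_{i-1},x_i,y_{i+1}\}$ is a cocircuit for all $i$ in $\{2,3,\dots,7\}$.
\end{itemize}
The model is a piece of a quartic ladder with consecutive vertices $v_0,v_1,\dots,v_9$, where $x_i=v_iv_{i+1}$ and $y_i=v_{i-1}v_{i+1}$. The next lemma describes one round of repairs.

\begin{lemma}
\label{round}
Let $h$ be a non-negative integer, suppose $|E(K)|\ge 18h+62$, and let $z$ be an element of a defect $X$ of $K$. Then either $K$ has $h+1$ pairwise disjoint ladder segments, or there are an integer $w$ with $0\le w\le h$, a \wfc\ proper minor $K'$ of $K$, and a subset $\Sigma$ of $E(K')$ with $|\Sigma|\le 5$ such that
\begin{itemize}
\item[(i)] $E(K)-E(K')$ has at most $18w+22$ elements and contains $w$ pairwise disjoint ladder segments of $K$;
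\item[(ii)] every defect of $K'$ is a defect of $K$ that does not contain $z$; and
\item[(iii)] every circuit or cocircuit of $K'$ that avoids $\Sigma$ is, respectively, a circuit or cocircuit of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
If Lemma~\ref{first}(i) holds, let $K'$ be the reduction given there, let $w=0$, and let $\Sigma=X\cap E(K')$. Otherwise let $K_1$ be the reduction in Lemma~\ref{first}(ii). Suppose we have $K_i$, with a lock $(p_i,q_i,x_i,y_i,t_i;S_i,S_i')$ whose fan is $F_i$. If $F_i$ is stuck and $i<9h+10$, take a step at $F_i$ to obtain $K_{i+1}$ and its lock. Otherwise stop. Every $K_i$ has $|E(K)|-2i\ge 42$ elements. Let $m$ be the number of the fans $F_i$ that are stuck.

\begin{sublemma}
\label{trail}
If $m\ge 1$, then $E(K_m)\cap(X\cup F_1\cup\dots\cup F_m)=F_m\cup q_m$, and $E(K)-E(K_m)$ contains $\lfloor(m-1)/9\rfloor$ pairwise disjoint ladder segments of $K$.
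\end{sublemma}

By Lemma~\ref{kind} and duality, we may assume that the $m-1$ steps from $K_1$ to $K_m$ are primal. Let $P=\{p_1,q_1,t_1\}$. By Lemma~\ref{two}(i), $K_{i+1}=K_i/y_i\ba x_i$ for $i<m$, and $F_i\cup q_i=P\cup\{x_i,y_i\}$ for $i\le m$. This gives the first assertion. It also shows that $x_1,y_1,\dots,x_m,y_m$ are distinct and avoid $P\cup X$. Hence any subset of $\{x_j,y_j:i\le j\le m\}$ avoids $X,F_1,\dots,F_{i-1}$. By Lemma~\ref{red}(i), if such a set is a circuit or cocircuit of $K_i$, then it is one of $K$.

Thus, by Lemma~\ref{two}(ii), $S_i'=\{x_i,y_{i+1},x_{i+1}\}$ is a triangle of $K$ for $1\le i\le m-1$. For $1\le i\le m-3$, Lemma~\ref{two}(iii) gives a cocircuit $D$ of $K$ with
$$\{x_i,y_i,x_{i+1}\}\subseteq D\subseteq\{x_i,y_i,x_{i+1},y_{i+2},x_{i+2}\}.$$
Orthogonality with $S_{i+2}'$ and then with $S_{i+1}'$ shows that $D=\{y_i,x_i,x_{i+1},y_{i+2}\}$. Therefore $\{x_s,\dots,x_{s+8},y_{s+1},\dots,y_{s+8}\}$ is a ladder segment of $K$ that avoids $E(K_m)$ whenever $1\le s\le m-9$. Taking $s=1,10,19,\dots$, we obtain \ref{trail}.

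If $m=9h+10$, then $K$ has $h+1$ pairwise disjoint ladder segments. So assume $m\le 9h+9$. Then $F_{m+1}$ is not stuck. Let $K'$ be a clean reduction of $K_{m+1}$ at $F_{m+1}$. Put $w=\lfloor(m-1)/9\rfloor$, or $w=0$ when $m=0$. Then $w\le h$ and $m\le 9w+9$. We have removed at most $2m+4$ elements, so (i) holds. Part (ii) follows from Lemmas~\ref{first}(ii) and \ref{step}(i), since $K'$ is clean and has lost an element of $F_{m+1}$.

Let $\Sigma=E(K')\cap(X\cup F_1\cup\dots\cup F_{m+1})$. Then (iii) follows from Lemma~\ref{red}(i). By \ref{trail}, at most three elements of $X\cup F_1\cup\dots\cup F_m$ remain in $K_{m+1}$, and $p_{m+1}$ is one of them. The fan $F_{m+1}$ contributes at most three more, and the last reduction removes at least one. Hence $|\Sigma|\le 5$.
\end{proof}

\section{Compressing a ladder segment}
\label{ladders}

We now show that a ladder segment can be shortened without creating a defect.

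\begin{lemma}
\label{compress}
Let $L$ be a ladder segment of $K$. Then $K$ has a \wfc\ minor $K'$ such that $E(K)-E(K')$ is a $4$-element subset of $L$, and every defect of $K'$ is a defect of $K$.
\end{lemma}

\begin{proof}
By duality, we may assume that the triangles and cocircuits in the definition of $L$ are those of $K$. Let $K'=K/y_4,y_5\ba x_4,x_5$, and define
\begin{align*}
T_1&=\{x_0,y_1,x_1\}, & T_2&=\{x_1,y_2,x_2\}, & T_3&=\{x_2,y_3,x_3\},\\
T_4&=\{x_3,y_6,x_6\}, & T_5&=\{x_6,y_7,x_7\}, & T_6&=\{x_7,y_8,x_8\},
\end{align*}
and
\begin{align*}
D_2&=\{y_1,x_1,x_2,y_3\}, & D_3&=\{y_2,x_2,x_3,y_6\},\\
D_4&=\{y_3,x_3,x_6,y_7\}, & D_5&=\{y_6,x_6,x_7,y_8\}.
\end{align*}
In $K/y_4,y_5$, each of $x_3$, $x_4$, and $x_5$ spans the other two. So, in $K'$, each element of $T_j$ is in the closure of the rest of $T_j$.

Likewise, in $K'$, each element of $D_j$ is in the coclosure of the rest of $D_j$. This is clear for $D_2$ and $D_5$. For $D_3$, combine the cocircuits $\{y_2,x_2,x_3,y_4\}$ and $\{y_4,x_4,x_5,y_6\}$ of $K$. For $D_4$, combine $\{y_3,x_3,x_4,y_5\}$ and $\{y_5,x_5,x_6,y_7\}$.

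Let $Z=T_3\cup T_4$. Then $Z\subseteq D_3\cup D_4$, and each element $z$ of $Z$ lies in two of the sets $D_j$ whose intersection is $\{z\}$.

\begin{sublemma}
\label{lift}
If $A\subseteq E(K')-Z$, then $\lambda_{K'}(A)=\lambda_K(A)$.
\end{sublemma}

The cocircuits $\{y_4,x_4,x_5,y_6\}$ and $\{y_3,x_3,x_4,y_5\}$ show that $y_4\notin\cl_K(A)$ and $y_5\notin\cl_K(A\cup y_4)$. So the two contractions do not change $\lambda(A)$. Nor do the two deletions, since $x_3$ then spans $x_4$ and $x_5$, and $x_3\notin A$. Thus \ref{lift} holds.

We now work in $K'$. This matroid is simple. Indeed, by \ref{lift}, a circuit with at most two elements must contain some $z$ in $Z$. It must then contain a further element from each of two sets $D_j$ that meet only in $z$, which is impossible.

Say that a set {\it dominates} $T_j$ if it contains at least two elements of $T_j$.

\begin{sublemma}
\label{absorb}
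If a $3$-separating set $H$ dominates $T_j$ and $T_k$, where $1\le k-j\le 2$, then $|E(K')-H|\le 17$.
\end{sublemma}

The closure of $H$ contains two consecutive sets $T_i$. By using coclosure and closure alternately, we can add all $13$ elements of $L\cap E(K')$ to $H$, one at a time, without increasing its connectivity. By \ref{lift}, the complement of the resulting set is $3$-separating in $K$, so it has at most four elements. Hence \ref{absorb} holds.

Let $F$ be a violator of $K'$ with complement $G$. We may assume that $G$ dominates two of $T_2$, $T_3$, and $T_4$. As $|E(K')|\ge 36$, it follows from \ref{absorb} that $F$ does not dominate two consecutive sets $T_i$. So, for $2\le j\le 5$, the set $G$ dominates either $T_j$, or both $T_{j-1}$ and $T_{j+1}$. In each case, $T_j\subseteq\cl(G)$. Thus $D_3\cup D_4\subseteq\cl(G)$.

If $F$ avoids $Z$, then, by \ref{lift}, $F$ is a defect of $K$ and $\lambda(F)=2$. It therefore suffices to obtain a contradiction when $F$ contains an element $z$ of $Z$.

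Let $F_0=F-(D_3\cup D_4)$. Since $F-F_0\subseteq\cl(G)$,
$$\lambda(F)-\lambda(F_0)=r(F)-r(F_0).$$
By orthogonality with $D_3$ or $D_4$, we have $z\notin\cl(F_0)$, so $\lambda(F_0)\le 1$. By \ref{lift}, $|F_0|=\lambda(F_0)=r(F_0)$. Hence $r(F)=\lambda(F)$. As $F$ is a violator and $K'$ is simple, $F$ has rank two and contains three elements $f_1$, $f_2$, and $f_3$ other than $z$. Any two of these form a triangle with $z$. So every $D_j$ containing $z$ contains at least two of them. Thus any two such sets $D_j$ share an element other than $z$; a contradiction.
\end{proof}

\section{Restoring the deleted element}
\label{restore}

In this section, $M$ is an \ifc\ matroid with an element $e$ such that $K=M\ba e$ is \wfc\ and has at least $40$ elements. If $X$ is a defect of $K$, then $\lambda_M(X)\ge 3$, so $e\in\cl^*_M(X)$.

\begin{lemma}
\label{back}
Let $K'$ be a \wfc\ minor of $K$, with at least twelve elements, each of whose defects is a defect of $K$. Then either
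\begin{itemize}
\item[(i)] $M$ has an \ifc\ minor with ground set $E(K')\cup e$; or
\item[(ii)] there is a set $S$ of at most four elements that meets every subset $A$ of $E(K')$ for which $e\in\cl^*_M(A)$. In particular, $S$ meets every defect of $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K'=K/I\ba J$, where $J$ is coindependent in $K$, and let $M'=M/I\ba J$. Then $M'\ba e=K'$. Since $E(K)-J$ spans $M$, the element $e$ is not a coloop of $M'$. Also, if $A\subseteq E(K')$ and $e\in\cl^*_M(A)$, then $e\in\cl^*_{M'}(A)$.

Assume that (i) fails, and let $F$ be a violator of $M'$ with complement $G$. As $\lambda_{K'}(F-e)\le\lambda_{M'}(F)\le 2$, we may assume that $|F-e|\le 4$. Suppose $e\notin F$. Then $F$ is a violator of $K'$, so it is a defect of $K'$ and hence of $K$. Thus $e\in\cl^*_{M'}(F)$, so $\lambda_{M'}(F)=\lambda_{K'}(F)+1=3$; a contradiction.

So $e\in F$. Let $S=F-e$, and suppose $e\notin\cl_{M'}(S)$. Then $e\in\cl^*_{M'}(G)$, so
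$$\lambda_{K'}(S)=\lambda_{K'}(G)=\lambda_{M'}(F)-1\le 1.$$
Hence $|S|=\lambda_{K'}(S)$ and $|F|=\lambda_{M'}(F)$, so $F$ is not a violator. We conclude that $e\in\cl_{M'}(S)$, and (ii) follows by orthogonality.
\end{proof}

\begin{lemma}
\label{six}
If $K$ has six pairwise disjoint ladder segments, then $M$ has an \ifc\ minor with exactly $|E(M)|-4$ elements.
\end{lemma}

\begin{proof}
Let the segments be $L_1,L_2,\dots,L_6$. If one of them is a ladder segment of $M$, apply Lemma~\ref{compress} to $M$, which has no defect. The resulting minor is \ifc.

Otherwise, since every circuit of $K$ is a circuit of $M$, each $L_i$ contains a cocircuit of $K$ that is not a cocircuit of $M$. Thus $e\in\cl^*_M(L_i)$ for all $i$. Apply Lemma~\ref{compress} to $K$ and $L_6$, and then apply Lemma~\ref{back}. No set of at most four elements meets all of $L_1,L_2,\dots,L_5$, so Lemma~\ref{back}(i) holds.
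\end{proof}

\section{Proof of the main theorem}
\label{pomt}

It remains to combine the rounds of repairs and count the elements removed.

\begin{proof}[Proof of Theorem~\ref{main}]
\setcounter{theorem}{1}
\setcounter{sublemma}{0}
Let $M$ be a counterexample. The empty matroid is \ifc, so $|E(M)|\ge 601$. By Theorem~\ref{binary}, $M$ is not binary. Also $M$ has no $4$-element $3$-separating set. Thus outcome (i) of Theorem~\ref{gz} holds. By duality, we may assume that $K_0=M\ba e$ is \wfc. By Lemma~\ref{six}, $K_0$ does not have six pairwise disjoint ladder segments.

We construct matroids $K_1,K_2,\dots,K_5$. Each $K_i$ is obtained from $K_{i-1}$ by the second outcome of Lemma~\ref{round}, with associated integer $w_i$ and set $\Sigma_i$. The following shows that we can do this while keeping the sum of the $w_i$ at most $25$.

\begin{sublemma}
\label{go}
Suppose that $0\le j\le 4$, that $K_0,\dots,K_j$ have been constructed, and that $u=w_1+\dots+w_j\le 25$. If $z$ is in a defect of $K_j$, then the second outcome of Lemma~\ref{round} holds for $K_j$ and $z$, with $w\le 25-u$.
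\end{sublemma}

Put $h=25-u$. Then
$$|E(K_j)|\ge 600-18u-22j\ge 18h+62,$$
so Lemma~\ref{round} applies. Suppose $K_j$ has $h+1$ pairwise disjoint ladder segments. Together with the $u$ segments removed in the earlier rounds, these form $26$ pairwise disjoint sets, each a ladder segment of one of $K_0,\dots,K_j$. At most $20$ of them meet $\Sigma_1\cup\dots\cup\Sigma_j$. By Lemma~\ref{round}(iii), the others are ladder segments of $K_0$. There are at least six of these; a contradiction. Hence \ref{go} holds.

Each matroid $K_j$ constructed in this way, for $0\le j\le 5$, is \wfc\ and satisfies
$$1\le|E(M)|-|E(K_j)|\le 1+18\cdot 25+22\cdot 5=561.$$
As $M$ is a counterexample, each $K_j$ has a defect.

Construct $K_1$ using any element of a defect of $K_0$. Since $K_1$ is a proper minor of $K_0$ and $M$ is a counterexample, Lemma~\ref{back}(i) fails for $K_1$. So some set $S$ of at most four elements meets every defect of $K_1$.

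For $j=1,2,3,4$ in turn, choose a defect of $K_j$. It is a defect of $K_1$, so it contains an element $z_j$ of $S$. Construct $K_{j+1}$ using $z_j$. By Lemma~\ref{round}(ii), no defect of $K_{j+1}$ contains any of $z_1,\dots,z_j$. Thus $z_1$, $z_2$, $z_3$, and $z_4$ are distinct, so they make up all of $S$. A defect of $K_5$ is therefore a defect of $K_1$ that avoids $S$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bchklw} N. Brettell, J. Carmesin, T. Huynh, M. E. Kroeker, F. Lehner, and G. Whittle, Large $4$-tangles in matroids are characterized by large internally $4$-connected minors, arXiv:2611.26846.

\bibitem{bjosw} N. Brettell, S. Jowett, J. Oxley, C. Semple, and G. Whittle, What is a $4$-connected matroid?, arXiv:2310.08832.

\bibitem{cmochain} C. Chun, D. Mayhew, and J. Oxley, A chain theorem for internally $4$-connected binary matroids, {\it J. Combin. Theory Ser. B} {\bf 101} (2011), 141--189.

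\bibitem{cmoVIII} C. Chun, D. Mayhew, and J. Oxley, Towards a splitter theorem for internally $4$-connected binary matroids VIII: small matroids, arXiv:1501.00327.

\bibitem{cmoIX} C. Chun, D. Mayhew, and J. Oxley, Towards a splitter theorem for internally $4$-connected binary matroids IX: the theorem, {\it J. Combin. Theory Ser. B} {\bf 121} (2016), 2--67.

\bibitem{coVI} C. Chun and J. Oxley, Towards a splitter theorem for internally $4$-connected binary matroids VI, arXiv:1608.01022.

\bibitem{gw} J. Geelen and G. Whittle, Matroid $4$-connectivity: a deletion-contraction theorem, {\it J. Combin. Theory Ser. B} {\bf 83} (2001), 15--37.

\bibitem{gz} J. Geelen and X. Zhou, Generating weakly $4$-connected matroids, {\it J. Combin. Theory Ser. B} {\bf 98} (2008), 538--557.

\bibitem{hall} R. Hall, A chain theorem for $4$-connected matroids, {\it J. Combin. Theory Ser. B} {\bf 93} (2005), 45--66.

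\bibitem{jt} T. Johnson and R. Thomas, Generating internally four-connected graphs, {\it J. Combin. Theory Ser. B} {\bf 85} (2002), 21--58.

\bibitem{oxley} J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press, New York, 2011.

\bibitem{osw} J. Oxley, C. Semple, and G. Whittle, A chain theorem for matroids, {\it J. Combin. Theory Ser. B} {\bf 98} (2008), 447--483.

\bibitem{rajan} A. Rajan, {\it Algorithmic applications of connectivity and related topics in matroid theory}, Ph.D. thesis, Northwestern University, 1987.

\bibitem{seymour} P. D. Seymour, Decomposition of regular matroids, {\it J. Combin. Theory Ser. B} {\bf 28} (1980), 305--359.

\bibitem{tutte} W. T. Tutte, Connectivity in matroids, {\it Canad. J. Math.} {\bf 18} (1966), 1301--1324.

\end{thebibliography}

\end{document}
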